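\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title{Tight Hamilton Decompositions of Even Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic ordering of $n$ points has $n$ triples of consecutive points, which
form a ``tight'' Hamilton cycle. Bailey and Stevens conjectured that the
$\binom n3$ triples of an $n$-set can be partitioned into such cycles whenever
$3\nmid n$. This is known for small $n$, for a few sparse families, and for all
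sufficiently large $n$. We prove it for every even $n$. We first treat twice a
prime, by labeling the cyclic-shift orbits of triples with points of the Fano
plane. Next we show how to multiply an even order by any prime $p\geq5$.
Finally, we deduce the wreath conjecture for triples in every even order, and we
determine all $n$ for which the triples can be partitioned into loose Hamilton
cycles.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Overview of Hamilton Decompositions}

Our aim is to carry Walecki's theorem from pairs to triples, for all sets of
even size. That theorem splits the $\binom n2$ pairs of an $n$-set into
$\frac{n-1}{2}$ Hamilton cycles when $n$ is odd. For triples, the corresponding
cycles are the tight cycles of Katona and Kierstead~\cite{KK}, whose edges are
the sets of three consecutive points in a cyclic ordering. A decomposition must
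use
\[ \frac1n\binom n3=\frac{(n-1)(n-2)}{6} \]
of these cycles, so $n$ cannot be a multiple of $3$. Bailey and
Stevens~\cite{BS} conjectured, for $k$-subsets in general, that divisibility is
the only obstruction. When $\gcd(n,k)=1$, their statement coincides with the
older \textbf{wreath conjecture} of Baranyai and Katona~\cite{Bar,Kat}.

Progress has come from two directions. On the constructive side, Meszka and
Rosa~\cite{MR} decomposed the triples for all admissible $n\leq32$, and Huo,
Zhao, Feng, Yang, and Jirimutu~\cite{Huo} reached $n\leq46$, apart from $n=43$.
Saengchampa and Uiyyasathian~\cite{SU} obtained the orders $2^r$, $5\cdot2^r$,
$7\cdot2^r$, and $11\cdot2^r$ for $r\geq2$. On the asymptotic side, the
conjecture has just been proved for fixed $k$ and all sufficiently large $n$ by
Lang, Piga, and Sanhueza-Matamala~\cite{LPS}, by Fan and Lu~\cite{FL}, and by
Bahmanian~\cite{Bah}. Independent work of Keevash and Staden is reported
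in~\cite{LPS}. These theorems say nothing about the orders below their
thresholds.

Our main result, Theorem~\ref{thm:main}, is that \textbf{the conjecture for
triples holds for every even $n$}, with no assumption on the size of $n$. The
first order that it adds to the constructive lists above is $50$. Since loose
Hamilton cycles of triples exist only in even order, the theorem also solves the
loose decomposition problem for triples completely (Corollary~\ref{cor:loose}).
That problem is a case of a conjecture of K\"uhn and
Osthus~\cite[Conjecture~3]{KO}, and was settled for large $n$ in~\cite{Bah,LPS}.
We do not settle the tight problem for odd $n$.

\subsection{Outline of the Paper}

The rest of this introduction fixes notation. \S\ref{sec:classical} records the
two earlier existence results that we need, along with two standard
constructions. \S\ref{sec:prime} treats the order $2p$. There we handle one
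orbit of triples at a time, by a closed walk that visits each residue modulo $p$
twice. \S\ref{sec:product} passes from an even order $m$ to the order $mp$. The
main point is Lemma~\ref{lem:words}, which lets us use an \emph{arbitrary}
decomposition of order $m$. \S\ref{sec:even} combines these results and gives
their consequences, and \S\ref{sec:comp} works out some small cases.

\subsection{Notation for Hypergraphs}

A \textbf{$3$-graph} is a set of triples from a given vertex set, and $\KK_n$ is
the $3$-graph of all triples on $n$ vertices. A \textbf{window} of a linear or
cyclic word is a set of three consecutive letters. If a cyclic word lists each
vertex exactly once, then its windows form a \textbf{tight Hamilton cycle}. We
call a $3$-graph \textbf{decomposable} if it is a disjoint union of tight
Hamilton cycles on its vertex set.

We write $x_i$ for the ordered pair $(x,i)$. If $H$ has vertex set $V$, then the
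\textbf{blow-up} $H[w]$ has vertex set $V\times\ZZ_w$. Its triples are the
\textbf{lifts} $\{x_i,y_j,z_k\}$ of the triples $\{x,y,z\}\in H$, where
$i,j,k\in\ZZ_w$ are arbitrary. Note that $H[v][w]\cong H[vw]$.

\subsection{Notation for Triples Modulo $p$}

Throughout, $p\geq5$ is a prime. A \textbf{class} is an orbit of triples of
$\ZZ_p$ under the maps $x\mapsto\pm x+s$. Given nonzero $a,b,c\in\ZZ_p$ with
$a+b+c=0$, the class with \textbf{gaps} $a,b,c$ consists of the triples
\begin{equation}\label{eq:class}
 \{x,\ x+a,\ x+a+b\}\quad\text{and}\quad\{x,\ x+b,\ x+a+b\}\qquad(x\in\ZZ_p).
\end{equation}
Permuting the gaps, or negating all three, gives the same class. If two gaps are
equal, then the class consists of the $p$ arithmetic progressions with some
fixed difference. Otherwise no translation or reflection other than the identity
fixes a triple of the class, so the $2p$ triples in~\eqref{eq:class} are
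distinct. In this case we call the class \textbf{generic}.

View $\ZZ_p$ as $p$ equally spaced points on a circle of circumference $p$. A
triple cuts the circle into three arcs. Their lengths depend only on the class,
and we call them its \textbf{arc lengths}.

\section{Classical Constructions}
\label{sec:classical}

\subsection{Known Orders}

We will use the following existence results, and no others, for tight cycles.

\begin{theorem}\label{thm:known}
The $3$-graph $\KK_n$ is decomposable in each of these cases:
\begin{itemize}
\item[(a)] $n$ is a prime with $7\leq n\leq31$ (Meszka and Rosa~\cite{MR});
\item[(b)] $n=2^r$ with $r\geq2$ (Saengchampa and Uiyyasathian~\cite{SU}).
\end{itemize}
\end{theorem}

\subsection{The Round-Robin Schedule}
\label{subsec:robin}

Let $m\geq4$ be even. The pairs of $\ZZ_{m-1}\cup\{\infty\}$ are partitioned by
the perfect matchings
\[ F_a=\bigl\{\{\infty,a\}\bigr\}\cup
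   \bigl\{\{a-i,a+i\}:i\neq0\bigr\}\qquad(a\in\ZZ_{m-1}). \]
Each union $F_a\cup F_{a+1}$ is a Hamilton cycle of the complete graph. Indeed,
it is the cycle $\infty,\ a,\ a+2,\ a-2,\ a+4,\ a-4,\ \ldots,\ a+(m-2),\ a-(m-2)$,
which visits every residue because $m-1$ is odd. Its last vertex is $a+1$.

\subsection{Blow-Ups}

The next lemma is an orthogonal array construction of a familiar kind. For
complete $3$-graphs of order divisible by $4$, its conclusion appears
in~\cite{SU}.

\begin{lemma}\label{lem:blowup}
If $H$ is decomposable and has $L\geq6$ vertices, then $H[w]$ is decomposable
for all $w\geq1$.
\end{lemma}
\begin{proof}
We may assume that $H$ is a single cycle $v^1v^2\cdots v^L$. Let $A,B,C,D$ be the
corners of the unit square in $\ZZ^2$. Since $L$ is a sum of threes and fours, we
can concatenate copies of $ABC$ and $ABCD$ into a cyclic word $P_1P_2\cdots P_L$.
Any three consecutive letters $P,P',P''$ are distinct corners, so the matrix with
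rows $(1,P)$, $(1,P')$, $(1,P'')$ has determinant $\pm1$.

For $\xi\in\ZZ_w^2$, concatenate the words
\[ (v^1,\alpha+\xi\cdot P_1)\ (v^2,\alpha+\xi\cdot P_2)\ \cdots\
   (v^L,\alpha+\xi\cdot P_L)\qquad(\alpha=0,1,\ldots,w-1). \]
The resulting cyclic word lists each vertex of $H[w]$ once. Now fix a triple of
$H$, and consider the windows that lift it. They are indexed by
$(\alpha,\xi)\in\ZZ_w^3$. Their three second coordinates are obtained from
$(\alpha,\xi)$ by applying one of the matrices above and adding a constant
vector. (The constant is nonzero only for the two triples that contain both $v^L$
and $v^1$.) So each lift occurs exactly once.
\end{proof}

\section{Twice a Prime}
\label{sec:prime}

In this section we show that $\KK_p[2]$ is decomposable, and deduce the same for
$\KK_{2p}$. For large $p$ we do this without decomposing $\KK_p$ itself.

\subsection{Double Walks}

Fix $\ell,e\in\ZZ_p$ with $e\neq0$, and fix a function $f:\ZZ_p\to\ZZ_2$. The
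\textbf{double walk} $W_{\ell,e}(f)$ is the cyclic word obtained by concatenating
the two-letter words
\[ x_{f(x)}\ \ (x+\ell)_{f(x+\ell)+1}\qquad(x=0,e,2e,\ldots,(p-1)e). \]
The first letters run through all $y_{f(y)}$, and the second letters run through
all $y_{f(y)+1}$. Hence $W_{\ell,e}(f)$ gives a tight Hamilton cycle on
$\ZZ_p\times\ZZ_2$ \emph{for every choice of $f$}. Its windows are
\begin{gather}
 \bigl\{x_{f(x)},\ (x+\ell)_{f(x+\ell)+1},\ (x+e)_{f(x+e)}\bigr\},
 \label{eq:win1}\\
 \bigl\{(x+\ell)_{f(x+\ell)+1},\ (x+e)_{f(x+e)},\
        (x+e+\ell)_{f(x+e+\ell)+1}\bigr\},\label{eq:win2}
\end{gather}
where $x\in\ZZ_p$.

\begin{lemma}\label{lem:AP}
If $C$ is a class of arithmetic progressions, then $C[2]$ is decomposable.
\end{lemma}
\begin{proof}
Let $d$ be the common difference. Properly color the $p$-cycle $0,2d,4d,\ldots$
with the three nonzero vectors of $\FF_2^2$, and let $\lambda(x)$ be the color of
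$x$. Take $\ell=d$ and $e=-d$, and consider the four functions
$f=\xi\cdot\lambda$ with $\xi\in\FF_2^2$.

The windows~\eqref{eq:win1} and~\eqref{eq:win2} both lift $\{x-d,x,x+d\}$. They
have the same subscripts at $x-d$ and $x+d$, and opposite subscripts at $x$.
Since $\lambda(x-d)$ and $\lambda(x+d)$ are linearly independent, the subscripts
at $x-d$ and $x+d$ take all four pairs of values as $\xi$ varies. So the four
double walks contain each of the eight lifts exactly once.
\end{proof}

\subsection{Fano Labelings}

\begin{definition}
A \textbf{Fano labeling} of a class $C$ is a map $\lambda:\ZZ_p\to\FF_2^3$ that
sends each triple of $C$ to a basis of $\FF_2^3$.
\end{definition}

\begin{lemma}\label{lem:generic}
If a generic class $C$ has a Fano labeling, then $C[2]$ is decomposable.
\end{lemma}
\begin{proof}
Let $a,b,c$ be the gaps, and take $\ell=a$ and $e=a+b$. Then~\eqref{eq:win1}
lifts $\{x,x+a,x+a+b\}$, while~\eqref{eq:win2} lifts $\{y,y+b,y+a+b\}$ with
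$y=x+a$. By~\eqref{eq:class}, each double walk contains exactly one lift of each
triple of $C$. Let $f=\xi\cdot\lambda$, where $\lambda$ is the labeling and
$\xi\in\FF_2^3$. The three subscripts of this lift are independent linear forms
in $\xi$, plus constants. So they take each of their eight values once.
\end{proof}

Call three positive numbers \textbf{balanced} if the largest is at most twice the
smallest.

\begin{lemma}\label{lem:arcs}
A class with balanced arc lengths has a Fano labeling.
\end{lemma}
\begin{proof}
Let $g$ be the smallest arc length, so that $p\leq5g$. For $0\leq j\leq4$, let
$I_j$ be the set of $x\in\{0,1,\ldots,p-1\}$ with $jg\leq x<(j+1)g$. Label the
points of $I_0,I_1,I_2,I_3,I_4$ by
\[ e_1,\qquad e_2,\qquad e_3,\qquad e_1+e_2+e_3,\qquad e_1+e_2, \]
respectively. Every arc has length at least $g$, so each triple of the class
meets three different intervals. Three distinct labels are dependent only when
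they come from $I_0,I_1,I_4$ or from $I_2,I_3,I_4$.

If a triple meets $I_4$, then each of the other four intervals has exactly $g$
points. A triple with dependent labels would therefore avoid $2g$ consecutive
points, namely $I_2\cup I_3$ or $I_0\cup I_1$. It would then have an arc of
length at least $2g+1$, contrary to hypothesis.
\end{proof}

\subsection{Multipliers}

Multiplication by a nonzero $t\in\ZZ_p$ permutes the classes. If $\lambda$ is a
Fano labeling of $tC$, then $x\mapsto\lambda(tx)$ is a Fano labeling of $C$. So
it is enough to balance some multiple of $C$.

\begin{prop}\label{prop:multiplier}
Let $p\geq37$, and let $C$ be a generic class. Then $tC$ has balanced arc lengths
for some nonzero $t\in\ZZ_p$.
\end{prop}
\begin{proof}
\emph{Step 1.} We first make the gaps small. Let $C$ have gaps $a,b,c$. The
lattice $\{(x,y)\in\ZZ^2:bx\equiv ay\pmod p\}$ has determinant $p$, and the
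hexagon $\max(|x|,|y|,|x+y|)\leq R$ has area $3R^2$. By Minkowski's theorem, the
hexagon with $3R^2=4p$ contains a nonzero lattice point $(x,y)$. Since $R<p$, the
vector $(x,y,-x-y)$ is congruent to a nonzero multiple of $(a,b,c)$. In
particular, its entries are nonzero and distinct. Divide them by their greatest
common divisor, reorder them, and change all signs if necessary. After replacing
$C$ by a multiple, we may thus assume that its gaps are $x,y,-M$, where
\[ 0<x<y,\qquad\gcd(x,y)=1,\qquad M=x+y,\qquad p\geq\tfrac34M^2. \]

\emph{Step 2.} For real $\theta$, let $u$ and $v$ be the fractional parts of
$\theta x$ and $\theta y$, and set $w=1-u-v$. Call $\theta$ \textbf{good} if
$u,v,w$ are positive and balanced. If $t/p$ is good for an integer $t$, then
$p\nmid t$, and $tC$ has the balanced arc lengths $pu,pv,pw$. It therefore
suffices to find a closed interval of good numbers whose length is at least
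$1/p$.

\emph{Step 3.} Any $\theta$ with $u,v,w\geq\frac14$ is good. Choose an integer
$j$ with $j\equiv x-y\pmod4$ and $-x\leq j\leq y$, and define
\[ (u_0,v_0,\rho)=\begin{cases}
 \bigl(\frac14+\frac{j}{4y},\ \frac14,\ 1-\frac jy\bigr)&\text{if }j\geq0,\\[4pt]
 \bigl(\frac14,\ \frac14+\frac{|j|}{4x},\ 1-\frac{|j|}x\bigr)&\text{if }j<0.
 \end{cases} \]
In both cases $yu_0-xv_0=(y-x+j)/4$ is an integer. Because $x$ and $y$ are
coprime, there is a real $\theta_0$ at which $(u,v)=(u_0,v_0)$. At this point
$w=\frac14+\frac\rho4$. As $\theta$ increases, so do $u$ and $v$, while $w$
decreases at rate $M$. Hence the interval $[\theta_0,\theta_0+\rho/(4M)]$ is
good, and we are done whenever
\begin{equation}\label{eq:rho}
 p\geq4M/\rho.
\end{equation}

\emph{Step 4.} Suppose $M\geq10$, so that $y\geq6$. If $x-y\not\equiv3\pmod4$,
take $j\in\{0,1,2\}$ to get $\rho\geq\frac23$. If $x-y\equiv3\pmod 4$ and
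$x\geq3$, take $j=-1$ to get $\rho\geq\frac23$. In the remaining case $y\geq8$,
and $j=3$ gives $\rho\geq\frac58$. So $4M/\rho\leq\frac{32}5M$. Since
$p\geq\frac34M^2\geq\frac{15}2M$, inequality~\eqref{eq:rho} holds.

\emph{Step 5.} There are thirteen pairs $(x,y)$ with $M\leq9$. We know that
$p\geq37$ in all cases, that $p\geq48$ if $M=8$, and that $p\geq61$ if $M=9$. Six
of the pairs satisfy~\eqref{eq:rho}:
\begin{center}
\begin{tabular}{ccccccc}\toprule
$(x,y)$&$(1,4)$&$(1,5)$&$(2,5)$&$(1,7)$&$(1,8)$&$(4,5)$\\\midrule
$j$&$1$&$0$&$1$&$2$&$1$&$-1$\\
$4M/\rho$&$80/3$&$24$&$35$&$224/5$&$288/7$&$48$\\\bottomrule
\end{tabular}
\end{center}
For the other seven, we exhibit an interval directly:
\begin{center}
\begin{tabular}{ccccc}\toprule
$(x,y)$&interval&$(u,v,w)$ at left end&$(u,v,w)$ at right end&length\\\midrule
$(1,2)$&$[1/5,\ 1/4]$&$(1,2,2)/5$&$(1,2,1)/4$&$1/20$\\
$(1,3)$&$[2/5,\ 4/9]$&$(2,1,2)/5$&$(4,3,2)/9$&$2/45$\\
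$(2,3)$&$[1/9,\ 2/13]$&$(2,3,4)/9$&$(4,6,3)/13$&$5/117$\\
$(1,6)$&$[7/19,\ 2/5]$&$(7,4,8)/19$&$(2,2,1)/5$&$3/95$\\
$(3,4)$&$[1/13,\ 1/9]$&$(3,4,6)/13$&$(3,4,2)/9$&$4/117$\\
$(3,5)$&$[1/14,\ 2/21]$&$(3,5,6)/14$&$(6,10,5)/21$&$1/42$\\
$(2,7)$&$[4/23,\ 1/5]$&$(8,5,10)/23$&$(2,2,1)/5$&$3/115$\\\bottomrule
\end{tabular}
\end{center}
On each of these intervals, neither $\theta x$ nor $\theta y$ passes through an
integer, so $(u,v,w)$ is an affine function of $\theta$. Balanced triples form a
convex set, and both endpoints are good. Hence the whole interval is good. Each
length is at least $1/p$, which completes the proof.
\end{proof}

\begin{example}\label{ex:37}
Let $p=37$, and let $C$ have gaps $3,4,-7$. Since $3/37\in[1/13,1/9]$, we take
$t=3$ and find the arc lengths $9,12,16$. The intervals in Lemma~\ref{lem:arcs}
then have sizes $9,9,9,9,1$.
\end{example}

\begin{remark}
Coloring a circulant graph by applying a multiplier and cutting the circle into
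intervals is a standard device. The triples of a generic class are the faces of a
$6$-regular triangulation of the torus. Any proper $4$-coloring of it yields a
Fano labeling, using the first four labels in Lemma~\ref{lem:arcs}. Yeh and
Zhu~\cite{YZ} determined which of these triangulations are $4$-colorable. Their
exceptions include Example~\ref{ex:37} and the classes with gaps $1,2,-3$, which
explains why we use a fifth label.
\end{remark}

\subsection{The Order $2p$}

\begin{theorem}\label{thm:prime}
For every prime $p\geq5$, both $\KK_p[2]$ and $\KK_{2p}$ are decomposable.
\end{theorem}
\begin{proof}
Every triple of $\ZZ_5$ is an arithmetic progression, so Lemma~\ref{lem:AP}
decomposes $\KK_5[2]$. For $7\leq p\leq31$, apply Lemma~\ref{lem:blowup} to
Theorem~\ref{thm:known}(a). For $p\geq37$, every generic class has a Fano
labeling, by Proposition~\ref{prop:multiplier} and Lemma~\ref{lem:arcs}. Hence
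Lemmas~\ref{lem:AP} and~\ref{lem:generic} decompose $C[2]$ for every class $C$.
This proves the claim about $\KK_p[2]$.

The other triples of $\ZZ_p\times\ZZ_2$ are those contained in a set
$\{x_0,x_1,y_0,y_1\}$ with $x\neq y$. For $1\leq d\leq\frac{p-1}2$, take the two
cyclic words
\begin{equation}\label{eq:twins}
 0_0\ 0_1\ d_0\ d_1\ (2d)_0\ (2d)_1\ \cdots\qquad\text{and}\qquad
 0_1\ 0_0\ d_1\ d_0\ (2d)_1\ (2d)_0\ \cdots.
\end{equation}
When $y=x+d$, the first word contains $\{x_0,x_1,y_0\}$ and $\{x_1,y_0,y_1\}$,
and the second contains the other two triples of $\{x_0,x_1,y_0,y_1\}$. These
$p-1$ cycles complete the decomposition of $\KK_{2p}$.
\end{proof}

\section{Multiplying by a Prime}
\label{sec:product}

This section proves the following recursion.

\begin{theorem}\label{thm:product}
Let $m\geq4$ be even, and let $p\geq5$ be prime. If $\KK_m$ is decomposable, then
so is $\KK_{mp}$.
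\end{theorem}

Fix $m$ and $p$ as in the theorem. Note that the hypothesis forces $3\nmid m$.

\subsection{Layers and Columns}

Let $X$ be a set of size $m$. We work on the vertex set $X\times\ZZ_p$, and say
that $x_i$ lies in \textbf{column} $x$ and \textbf{layer} $i$. The triples are
partitioned into the following $3$-graphs, where $1\leq d\leq\frac{p-1}2$:
\begin{itemize}
\item $\mathcal T$, the triples that meet three layers;
\item $\mathcal A_d$, the triples that meet three columns and exactly two layers,
 these layers differing by $\pm d$;
\item $\mathcal L_d$, the triples that meet exactly two columns and exactly two
 layers, these layers differing by $\pm d$;
\item $\mathcal P$, the triples that lie in one layer.
\end{itemize}
The $3$-graph $\mathcal P$ is disconnected, so it cannot be decomposed alone. We
will decompose it together with $\mathcal A_1$.

\subsection{Step Words}

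A \textbf{step word} is a cyclic word in the letters $0,+1,-1$, the last two of
which we abbreviate as $+$ and $-$. Its \textbf{sum} is the integer sum of its
letters.

\begin{lemma}\label{lem:words}
Let $m\geq4$ be even with $3\nmid m$.
\begin{itemize}
\item[(a)] There are six step words of length $m$, with sums in
 $\{\pm1,\pm2,\pm3\}$, that show each of the six ordered pairs of distinct
 letters once at every two cyclically consecutive positions.
\item[(b)] There are seven step words of length $m$, with sums in the same set,
 that show each of those six pairs and the pair $(0,0)$ once at every two
 cyclically consecutive positions.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We also arrange that one of the words has sum $2$. For length $4$, use the
rows of the following table.
\[ \begin{array}{cccc|r}
 \multicolumn{4}{c|}{\text{word}}&\text{sum}\\\hline
 0&+&0&+&2\\
 0&-&0&-&-2\\
 +&0&+&-&1\\
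 -&0&-&+&-1\\
 +&-&+&0&1\\
 -&+&-&0&-1
\end{array} \]
For length $8$, use the words $uvuvuvuw$, where $(u,v,w)$ runs through the six
orderings of the three letters. Since $u+v+w=0$, such a word has sum $3u+2v$.
These sums are $\pm1,\pm2,\pm3$.

Given six suitable words, we lengthen them by three as follows. If a word ends in
$uv$, append $wuv$, where $w$ is the third letter. The sum does not change, and
neither does the pair formed by the last and first letters. As $(u,v)$ runs
through the six ordered pairs of distinct letters, so do the new pairs $(v,w)$,
$(w,u)$, and $(u,v)$. Every required $m$ arises in this way from $4$ or $8$.

(b) Let $U$ be a word from (a) with sum $2$, and let $Z$ be the word of $m$
zeroes. Together with the other five words, these show the right pairs, but $Z$
has sum $0$. We repair this by an exchange.

Consecutive letters of $U$ are distinct. So $U$ contains a zero, since otherwise
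its signs would alternate and its sum would vanish. The zeroes cut $U$ into
maximal stretches of alternating signs, each with sum $0$ or $\pm1$. One of these
stretches has sum $1$. Exchange the letters of $U$ and $Z$ in the positions of
that stretch. Both new words have sum $1$. The words $U$ and $Z$ agree on either
side of the stretch, so at any two consecutive positions the new words show the
same two pairs as the old ones.
\end{proof}

\begin{prop}\label{prop:A}
Both $\mathcal A_1$ and $\mathcal A_1\cup\mathcal P$ are decomposable.
\end{prop}
\begin{proof}
For distinct columns $x,y,z$, each triple meeting all three can be written
uniquely as
\[ \{x_i,\ y_{i+\delta},\ z_{i+\delta+\delta'}\}
   \qquad(i,\delta,\delta'\in\ZZ_p). \]
This triple lies in $\mathcal A_1$ iff $\delta$ and $\delta'$ are distinct
elements of $\{0,1,-1\}$. It lies in $\mathcal P$ iff $\delta=\delta'=0$.

Fix a decomposition of the triples of $X$. Let $x^1x^2\cdots x^m$ be one of its
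cycles, and let $\delta_1\delta_2\cdots\delta_m$ be a word from
Lemma~\ref{lem:words}. Read the indices $j$ modulo $m$. Starting at $(x^1,0)$,
repeatedly move from $(x^j,i)$ to $(x^{j+1},i+\delta_j)$. One lap through the
columns changes the layer by the sum of the word, which is nonzero modulo $p$. So
the walk closes after exactly $p$ laps, having visited every vertex once.

The windows of this tight Hamilton cycle in columns $x^j,x^{j+1},x^{j+2}$ are
precisely the $p$ triples with $(\delta,\delta')=(\delta_j,\delta_{j+1})$. Now do
this for every cycle of the given decomposition. The six words of
Lemma~\ref{lem:words}(a) decompose $\mathcal A_1$, and the seven words of
Lemma~\ref{lem:words}(b) decompose $\mathcal A_1\cup\mathcal P$.
\end{proof}

\subsection{Rectangles}

For distinct columns $x,y$ and for $i\in\ZZ_p$, define the \textbf{rectangle}
$Q_i=\{x_i,x_{i+1},y_i,y_{i+1}\}$. The triples of $\mathcal L_1$ in columns $x$
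and $y$ are the $4p$ sets obtained by removing one corner from one of these
rectangles. We cover them with the \textbf{short path} and the \textbf{long path}
\begin{align*}
 S(x,y)&=x_0\ x_1\ y_1\ y_2,\\
 R(x,y)&=x_1\ x_2\ y_2\ x_3\ y_3\ \cdots\ x_p\ y_p\ y_{p+1}.
\end{align*}
Subscripts are read modulo $p$. Thus $R(x,y)$ lists each vertex of the two
columns once, and it ends with $y_0y_1$.

\begin{lemma}\label{lem:strip}
The windows of $S(x,y)$, $R(x,y)$, $S(y,x)$, and $R(y,x)$ contain each triple of
$\mathcal L_1$ in columns $x$ and $y$ exactly once.
\end{lemma}
\begin{proof}
The table shows which corners are removed from each rectangle to give the windows
of the first two paths.
\begin{center}
\begin{tabular}{cccc}\toprule
&$Q_0$&$Q_1$&$Q_i$ \ $(2\leq i\leq p-1)$\\\midrule
$S(x,y)$&$y_0$&$x_2$&none\\
$R(x,y)$&$x_1$&$y_1$&$x_i$ and $y_{i+1}$\\\bottomrule
\end{tabular}
\end{center}
In each rectangle, the two listed corners form a diagonal. Interchanging $x$ and
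$y$ replaces this diagonal by the other one.
\end{proof}

\begin{prop}\label{prop:L}
The $3$-graph $\mathcal L_1$ is decomposable.
\end{prop}
\begin{proof}
Identify $X$ with $\ZZ_{m-1}\cup\{\infty\}$, and recall the matchings $F_a$ of
\S\ref{subsec:robin}. Fix $a$, and orient the cycle $F_a\cup F_{a+1}$ in one of
the two possible ways. Travel around this cycle and write down $R(x,y)$ for each
arc $x\to y$ that belongs to $F_a$. Since $F_a$ is a perfect matching, the
resulting cyclic word lists every vertex of $X\times\ZZ_p$ once.

If the arc $y\to z$ belongs to $F_{a+1}$, then a long path ending in $y_0y_1$ is
followed by a long path beginning with $z_1z_2$. The two windows that cross this
junction are the windows of $S(y,z)$. So our cycle consists of a long path for
each arc of $F_a$ and a short path for each arc of $F_{a+1}$.

Now let $a$ and the orientation vary. A pair $\{x,y\}\in F_a$ receives $R(x,y)$
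and $R(y,x)$ from $F_a\cup F_{a+1}$. It receives $S(x,y)$ and $S(y,x)$ from
$F_{a-1}\cup F_a$. By Lemma~\ref{lem:strip}, these $2(m-1)$ cycles decompose
$\mathcal L_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}

We have $\mathcal T\cong\KK_p[m]\cong\KK_p[2][m/2]$, which is decomposable by
Theorem~\ref{thm:prime} and Lemma~\ref{lem:blowup}. The permutation
$x_i\mapsto x_{di}$ carries $\mathcal A_1$ to $\mathcal A_d$ and $\mathcal L_1$ to
$\mathcal L_d$. So Proposition~\ref{prop:A} decomposes
$\mathcal A_1\cup\mathcal P$ and every $\mathcal A_d$ with $d\geq2$, while
Proposition~\ref{prop:L} decomposes every $\mathcal L_d$. These $3$-graphs
partition the triples of $X\times\ZZ_p$. \qed

\section{All Even Orders}
\label{sec:even}

\subsection{Tight Cycles}

\begin{theorem}\label{thm:main}
Let $n\geq4$ be even. The triples of an $n$-set can be partitioned into tight
Hamilton cycles if and only if $3\nmid n$.
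\end{theorem}
\begin{proof}
Necessity was noted in \S\ref{sec:intro}. Conversely, write
$n=2^rp_1p_2\cdots p_s$, where $r\geq1$ and the $p_i\geq5$ are primes, not
necessarily distinct. If $r\geq2$, then $\KK_{2^r}$ is decomposable by
Theorem~\ref{thm:known}(b). If $r=1$, then $s\geq1$, and $\KK_{2p_1}$ is
decomposable by Theorem~\ref{thm:prime}. In either case,
Theorem~\ref{thm:product} brings in the remaining primes one at a time.
\end{proof}

\subsection{Loose Cycles, Wreaths, and Paths}

The deductions below are the same as those made for large $n$ in~\cite{Bah,LPS}.
A \textbf{loose Hamilton cycle} consists of the windows that start at every second
position of a cyclic ordering of even length.

\begin{cor}\label{cor:loose}
Let $n\geq6$. The triples of an $n$-set can be partitioned into loose Hamilton
cycles if and only if $n\equiv2$ or $4\pmod6$.
\end{cor}
\begin{proof}
A partition requires $n$ to be even and $n/2$ to divide $\binom n3$. The second
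condition says that $3\nmid n$. Conversely, each cycle given by
Theorem~\ref{thm:main} splits into two loose cycles.
\end{proof}

A \textbf{wreath} of $k$-sets consists of the intervals of length $k$, in a cyclic
ordering of $n$ points, whose starting positions are multiples of $\gcd(n,k)$. The
wreath conjecture asserts that the $k$-subsets of an $n$-set can always be
partitioned into wreaths.

\begin{cor}
The wreath conjecture holds for $k=3$ and for $k=n-3$, for every even $n\geq4$.
\end{cor}
\begin{proof}
First let $k=3$. If $3\mid n$, then a wreath is a perfect matching, and
Baranyai's theorem~\cite{Bar} partitions the $k$-sets into perfect matchings
whenever $k\mid n$. Otherwise a wreath is a tight Hamilton cycle, and
Theorem~\ref{thm:main} applies. Taking complements turns a wreath of $k$-sets
into a wreath of $(n-k)$-sets.
\end{proof}

A \textbf{tight Hamilton path} consists of the windows of a linear ordering of the
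vertices.

\begin{cor}
Let $n\geq3$ be odd. The triples of an $n$-set can be partitioned into tight
Hamilton paths if and only if $n\equiv1$ or $3\pmod6$.
\end{cor}
\begin{proof}
The number of paths must be $\binom n3/(n-2)=n(n-1)/6$, so the condition is
necessary. When it holds, delete one vertex from a decomposition of $\KK_{n+1}$.
\end{proof}

\subsection{Remarks on Odd Orders}

Our argument uses parity twice. A double walk has even length, and
Proposition~\ref{prop:L} needs perfect matchings on the columns. So the
constructions above give no new tight cycle decompositions of odd order.
By~\cite{Bah,FL,LPS}, at most finitely many odd orders can be exceptions to the
conjecture for triples. A first step toward excluding them would be to answer the
following question.

\begin{question}
Suppose that $m$ is odd, that $p\geq5$ is prime, and that $\KK_m$ and $\KK_p$ are
decomposable. Must $\KK_{mp}$ be decomposable? A positive answer would reduce the
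conjecture for triples to prime orders.
\end{question}

\section{Appendix: Computations}
\label{sec:comp}

\subsection{The Order $10$}

Take $p=5$ and $d=1$ in Lemma~\ref{lem:AP}, with
$\lambda(0)=\lambda(4)=(1,0)$, $\lambda(1)=\lambda(2)=(0,1)$, and
$\lambda(3)=(1,1)$. The four double walks are
\[ \begin{array}{cc}
 0_0\,1_1\,4_0\,0_1\,3_0\,4_1\,2_0\,3_1\,1_0\,2_1,&\qquad
 0_1\,1_1\,4_1\,0_0\,3_1\,4_0\,2_0\,3_0\,1_0\,2_1,\\[3pt]
 0_0\,1_0\,4_0\,0_1\,3_1\,4_1\,2_1\,3_0\,1_1\,2_0,&\qquad
 0_1\,1_0\,4_1\,0_0\,3_0\,4_0\,2_1\,3_1\,1_1\,2_0.
\end{array} \]
Their images under $x_i\mapsto(2x)_i$ handle the class with $d=2$. Adding the four
words~\eqref{eq:twins} gives the $12$ cycles of a decomposition of $\KK_{10}$.

\subsection{Cycle Counts in the Product}

In Theorem~\ref{thm:product}, the $3$-graph $\mathcal T$ contributes
$m^2(p-1)(p-2)/6$ cycles. The $\mathcal A_d$ and $\mathcal P$ together contribute
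$(3p-2)(m-1)(m-2)/6$, and the $\mathcal L_d$ contribute $(p-1)(m-1)$. Here are
three instances.
\begin{center}
\begin{tabular}{ccccccc}\toprule
$n$&$m$&$p$&$\mathcal T$&$\mathcal P$ and all $\mathcal A_d$&all $\mathcal L_d$
&$(n-1)(n-2)/6$\\\midrule
$20$&$4$&$5$&$32$&$13$&$12$&$57$\\
$50$&$10$&$5$&$200$&$156$&$36$&$392$\\
$70$&$10$&$7$&$500$&$228$&$54$&$782$\\\bottomrule
\end{tabular}
\end{center}

\end{document}
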